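# Immersed Epstein–Weingarten surfaces are embedded

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a hyperbolic domain $\Omega\subset\hat{\mathbb C}$ and $\alpha<0$, Epstein constructed a possibly singular surface in $\mathbb H^3$ with asymptotic boundary $\partial\Omega$ satisfying $(1-\alpha)K=\alpha(2-H)$. We prove that for $-1\le\alpha<0$ this surface is properly embedded as soon as it is immersed, whatever the topology of $\Omega$ and the regularity of $\partial\Omega$. This fails for every $\alpha<-1$. In particular the surface is embedded for all Jordan domains exactly when $-\frac12\le\alpha<0$. We also find the sharp range for $k$-quasidiscs. The main tool is an embedding theorem for mean convex envelopes of horospheres in every dimension.

## 1. Introduction

Let $\Omega\subset\hat{\mathbb C}$ be a hyperbolic domain, with complete metric $g_\Omega=\mu|dw|^2$ of curvature $-1$. Let $S$ be the Schwarzian derivative of any local inverse of the universal covering $\mathbb D\to\Omega$, and put
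$$\varphi=|S|/\mu,\qquad N=\sup_\Omega\varphi .$$
For $\alpha<0$ let $\Sigma^\alpha:\Omega\to\mathbb H^3$ be Epstein's envelope of the horospheres determined by the metric $|\alpha|^{-1}g_\Omega$. Where it is immersed it satisfies $(1-\alpha)K=\alpha(2-H)$, where $K=k_1k_2-1$ and $H=k_1+k_2$.

### Previous results

For simply connected $\Omega$, Epstein's regularity theorem [E, Theorem 7.5] states that $\Sigma^\alpha$ is

* embedded for all $\alpha<0$ if $\varphi<\frac12$;
* immersed for $-1<\alpha<0$ if $\varphi<1$;
* always immersed for $-\frac12<\alpha<0$.

Beyond the small-Schwarzian case, the standard route to embeddedness is local convexity. It holds when
$$|\alpha|(2N+1)\le1;$$
see [An, BBB, BB, BT]. For a general simply connected domain this is the range $-\frac14\le\alpha<0$, that is, flow time $t\ge\log2$ [KM]. Bridgeman, Bromberg, Vargas Pallete and Wang [BBVW] proved that $\Sigma^{-1}$ is embedded near $\partial\Omega$ when $\partial\Omega$ is asymptotically conformal. Gálvez, Martínez and Milán [GMM] studied existence and uniqueness for the same Plateau problem. I know of no embeddedness theorem for general domains beyond the convex range.

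In all dimensions, Bonini, Espinar and Qing [BEQ] asked when the envelopes of a complete conformal metric eventually become embedded under the normal flow. They and Bonini, Qing and Zhu [BQZ] proved that they do when the Schouten tensor is bounded and $\partial\Omega$ is a finite disjoint union of smooth closed submanifolds.

### New results

**Theorem 1.** *Let $\Omega$ be any hyperbolic domain and let $-1\le\alpha<0$. The following are equivalent:*

*(a) $\Sigma^\alpha$ is an immersion;*

*(b) $|\alpha|(2\varphi-1)<1$ everywhere in $\Omega$;*

*(c) $\Sigma^\alpha$ is a proper smooth embedding.*

*When they hold, $\Sigma^\alpha$ extends continuously by the identity on $\partial\Omega$, and the surfaces $\Sigma^{\alpha'}$, $\alpha<\alpha'<0$, foliate the union of the open horoballs defining $\Sigma^\alpha$.*

*The range of $\alpha$ is optimal. For every $\alpha<-1$ and $\varepsilon>0$ there is a Jordan domain with $N<\frac12+\varepsilon$ for which $\Sigma^\alpha$ is a non-injective immersion.*

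Thus "immersed" becomes "properly embedded" throughout Epstein's theorem, and the optimal constants can be determined.

**Corollary 2.**

*(a) If $\Omega$ is simply connected, $\Sigma^\alpha$ is a proper embedding for $-\frac12<\alpha<0$. The same holds for $\alpha=-\frac12$ unless $\hat{\mathbb C}\setminus\Omega$ is a circular arc. For every $\alpha<-\frac12$ it fails for the exterior of some ellipse.*

*(b) Let $N_0>\frac12$. Then $\Sigma^\alpha$ is an embedding for all hyperbolic domains with $N\le N_0$ if and only if $|\alpha|\le1$ and $|\alpha|(2N_0-1)<1$.*

*(c) If every essential loop in $\Omega$ has hyperbolic length at least $\ell>0$, then $\Sigma^\alpha$ is a proper embedding whenever $|\alpha|\,(3\coth^2(\ell/4)-1)<1$.*

Part (c) replaces [E, Corollary 8.4], which asserts immersion for $-\frac1{47}<\alpha<0$ over multiply connected domains. Round annuli contradict that assertion; see §6.

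For quasidiscs one can go below $\alpha=-1$. For $0\le k<1$, call $\Omega$ a *$k$-quasidisc* if its Riemann map extends to a quasiconformal homeomorphism of $\hat{\mathbb C}$ with Beltrami coefficient bounded by $k$.

**Theorem 3.** *The map $\Sigma^\alpha$ is a proper embedding for every $k$-quasidisc if and only if $|\alpha|(3k-1)<1$.*

For $k>\frac13$, convexity gives only the range $|\alpha|(3k+1)\le1$.

Theorem 1 comes from a result in every dimension $n\ge2$. Let $g$ be a smooth conformal metric on an open set $\Omega\subset\mathbb S^n$. Let $X_t:\Omega\to\mathbb H^{n+1}$ be the envelope associated with $e^{2t}g$, and let $\mathcal U_t$ be the union of the corresponding open horoballs. Let $B$ be the shape operator at infinity (§2), with eigenvalues $\beta_i$. For $n\ge3$ it is $-2$ times the Schouten endomorphism. Throughout, "complete" means complete on each component.

**Theorem 4.** *Suppose that $g$ is complete, $B$ is bounded, $B\ge-1$, and*
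$$\sum_i\frac{1-\beta_i}{1+\beta_i}\ge0\quad\text{at every point where all }\beta_i>0.\tag{M}$$
*Then:*

*(i) $X_0(\Omega)$ is disjoint from $\mathcal U_0$.*

*(ii) The map $(p,t)\mapsto X_t(p)$ is a diffeomorphism $\Omega\times(0,\infty)\to\mathcal U_0$, and $X_t$ is a proper embedding for every $t>0$.*

*(iii) If $\Omega$ is connected and $X_0$ is an immersion, then $X_0$ is a proper embedding.*

In the next statement, principal curvatures are positive on a sphere with its outward normal. The hyperbolic Gauss map sends a point to the endpoint of its normal ray.

**Corollary 5.**

*(a) A complete connected immersed hypersurface of $\mathbb H^{n+1}$ with principal curvatures at least $-1+\varepsilon$ for some $\varepsilon>0$, nonnegative mean curvature, and injective hyperbolic Gauss map is properly embedded.*

*(b) Let $g$ be complete and $\lambda>0$. If $B\ge-\lambda$ and $\operatorname{Scal}_g\ge-n(n-1)\lambda$, then the maps $X_t$ with $e^{2t}>\lambda$ are proper embeddings with disjoint images.*

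Part (b) applies to every complete metric with bounded $B$. So it removes the hypothesis on $\partial\Omega$ from the theorems of [BEQ, BQZ], and it gives an explicit time that does not require convexity.

**Method.** We show that the envelope avoids all its horoballs. Nearby pairs of points are handled by a Sturm comparison in the tradition of Nehari and Chuaqui–Osgood [CO]. Distant pairs are handled by a two-point maximum principle, in the spirit of Andrews' noncollapsing argument [A], combined with Omori's device [O] for noncompact manifolds.

## 2. Envelopes in the light cone

This section is standard; compare [E, EGM, BB]. Realize $\mathbb H^{n+1}$ as the future unit hyperboloid in Minkowski space. Write $g=e^{2\rho}g_{\mathbb S^n}$ and set
$$\xi(p)=e^{\rho(p)}(1,p),\qquad E_p=d\xi(T_p\Omega).$$
Then $\xi$ is null and $\langle d\xi,d\xi\rangle=g$. The Lorentzian plane $E_p^\perp$ contains a unique null vector $\eta(p)$ with $\langle\xi,\eta\rangle=-2$, and it is future directed.

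Since $d\eta$ is orthogonal to $\xi$ and $\eta$, we can define $B$ by $d\eta=d\xi\circ B$. The $g$-Hessian of $\xi$ is orthogonal to $E_p$. Pairing it with $\xi$ and $\eta$ gives
$$\nabla^2\xi(v,w)=\tfrac12\big(g(v,w)\,\eta+g(Bv,w)\,\xi\big).\tag{1}$$
So $B$ is self-adjoint. By the Gauss equation, the sectional curvature of an orthonormal pair $v,w$ is $-\frac12\big(g(Bv,v)+g(Bw,w)\big)$. In particular $\operatorname{Scal}_g=-(n-1)\operatorname{tr}B$. Replacing $g$ by $\lambda g$ replaces $B$ by $B/\lambda$.

Put
$$X_t=\tfrac12(e^t\xi+e^{-t}\eta),\qquad \nu_t=\tfrac12(e^t\xi-e^{-t}\eta),$$
$$\mathcal H_t(p)=\{y\in\mathbb H^{n+1}:-\langle y,e^t\xi(p)\rangle<1\}.$$
The set $\mathcal H_t(p)$ is the open horoball bounded by Epstein's horosphere $H(p,\rho(p)+t)$, and $\mathcal U_t=\bigcup_p\mathcal H_t(p)$. The point $X_t(p)$ lies on this horosphere, whose inward unit normal there is $\nu_t(p)=\partial_tX_t(p)$. Also $X_s(p)\in\mathcal H_t(p)$ for $s>t$. With $\lambda=e^{2t}$,
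$$dX_t=\tfrac12e^{-t}\,d\xi\circ(\lambda+B),\qquad d\nu_t=\tfrac12e^{-t}\,d\xi\circ(\lambda-B).\tag{2}$$
Thus $X_t$ is the envelope. It is an immersion at $p$ exactly when $-\lambda$ is not an eigenvalue of $B_p$. In that case the shape operator $A_p:E_p\to E_p$, defined by $d\nu_t=A\,dX_t$, has eigenvalues
$$\kappa_i=\frac{\lambda-\beta_i}{\lambda+\beta_i}.\tag{3}$$
Epstein's convention is $k_i=-\kappa_i$. All these constructions are Möbius equivariant.

For $g=g_\Omega$ in dimension two,
$$\beta_\pm=1\pm2\varphi,\qquad\text{and}\qquad \Sigma^\alpha=X_t\ \text{ with }\ e^{2t}=1/|\alpha|.\tag{4}$$
Indeed $\operatorname{tr}B=2$. Moreover $h=\sqrt\mu=e^\sigma$ equals $-\langle v,\xi\rangle$ for a null vector $v$ representing $\infty$, and
$$\nabla^2h(\partial_w,\partial_w)=h(\sigma_{ww}-\sigma_w^2)=hS/2 .$$
By (1), the trace-free part of $g(B\cdot,\cdot)$ is therefore $2\operatorname{Re}(S\,dw^2)$, which has eigenvalues $\pm2\varphi$.

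## 3. Two-point estimates

In this section $g$ is complete and $B$ is bounded. Let $d$ be the $g$-distance, with $d=\infty$ between different components. Define
$$a(p,q)=-\tfrac12\langle\xi(p),\xi(q)\rangle=\tfrac14e^{\rho(p)+\rho(q)}|p-q|^2,\qquad b(p,q)=-\tfrac12\langle\eta(p),\xi(q)\rangle .$$
Both functions are nonnegative, and $a>0$ off the diagonal. We have
$$-\langle X_t(p),e^t\xi(q)\rangle=e^{2t}a(p,q)+b(p,q).\tag{5}$$
So $X_t(\Omega)$ avoids $\mathcal U_t$ if and only if $e^{2t}a+b\ge1$ on $\Omega\times\Omega$.

**Lemma 6.** *Suppose $B\ge-m$ with $m>0$, and let $\omega=\sqrt m/2$. If $d=d(p,q)\le\pi/\sqrt m$, then*
$$m\,a(p,q)\ge\sin^2(\omega d),\qquad b(p,q)\ge\cos^2(\omega d).$$
*In particular $ma+b\ge1$ for such pairs.*

*Proof.* For a future null vector $v$, put $h=-\langle v,\xi\rangle$ and $\tilde h=-\langle v,\eta\rangle$. Then $v=\frac12(\tilde h\xi+h\eta)-d\xi(\nabla h)$, so $h\tilde h=|\nabla h|^2$. Along a unit speed minimizing geodesic from $p$ to $q$, equation (1) gives
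$$h''\ge\frac{h'^2}{2h}-\frac m2h\qquad\text{where }h>0.$$
Hence $u=\sqrt h$ satisfies $u''+\omega^2u\ge0$ where it is positive.

Take $v=\xi(p)/2$. Then $h=a(p,\cdot)$ is positive for $s>0$, and $h=s^2/4+O(s^3)$ by (1). So $u(0)=0$ and $u'(0)=\frac12$. The function $u'\sin\omega s-\omega u\cos\omega s$ vanishes at $0$ and is nondecreasing. Therefore $u/\sin\omega s$ is nondecreasing, with limit $1/\sqrt m$ at $0$. This is the first inequality.

Take $v=\eta(p)/2$. Then $h=b(p,\cdot)$, $u(0)=1$ and $u'(0)=0$. While $u>0$ and $\omega s<\pi/2$, the function $u'\cos\omega s+\omega u\sin\omega s$ is nondecreasing from $0$, so $u\ge\cos\omega s$. Thus $u$ cannot vanish before $\omega s=\pi/2$, and the second inequality follows. ∎

The next lemma uses that $\Omega$ is a subset of the sphere, and not merely immersed in it.

**Lemma 7.**

*(i) For every $\delta>0$, $\inf\{a(p,q):d(p,q)\ge\delta\}>0$.*

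*(ii) If $p_j\to p_\infty\in\partial\Omega$, then $\rho(p_j)\to\infty$, and $X_t(p_j)\to p_\infty$ in the closed ball. In particular every $X_t$ is proper.*

*Proof.* (i) Choose $m>0$ with $B\ge-m$, and let $r=\pi/(2\sqrt m)$. By Lemma 6 it suffices to treat pairs with $d\ge2r$.

Along a unit speed geodesic with parallel orthonormal frame $e_i$, the vectors $\xi,\eta,d\xi(e_i)$ satisfy a linear system of ODEs with uniformly bounded coefficients. This follows from (1) and $d\eta=d\xi\circ B$. Pairing with $\eta(p)$ and using Gronwall's inequality gives $b(p,q)\le C$ whenever $d(p,q)=r$, with $C$ independent of $p$ and $q$. For these pairs Lemma 6 gives $a\ge1/(2m)$.

Fix $T$ with $e^{2T}>2mC$, and consider the round cap
$$C_p=\{\theta\in\mathbb S^n:\langle\nu_T(p),(1,\theta)\rangle>0\}.$$
Since $\langle\nu_T(p),\xi(q)\rangle=e^{-T}b-e^Ta$, this cap contains $p$ but no $q$ with $d(p,q)=r$. Closed $g$-balls are compact, so the boundary in $\mathbb S^n$ of the ball $\{d(p,\cdot)<r\}$ lies in $\{d(p,\cdot)=r\}$. As $C_p$ is connected, it is contained in this ball.

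Now let $d(p,q)\ge2r$. Then $C_p\cap C_q=\varnothing$. Hence the hyperbolic half-spaces $\{\langle\cdot,\nu_T(p)\rangle>0\}$ and $\{\langle\cdot,\nu_T(q)\rangle>0\}$ are disjoint. They contain $\mathcal H_T(p)$ and $\mathcal H_T(q)$ respectively, because $e^T\xi=X_T+\nu_T$ and $-\langle y,X_T\rangle\ge1$ for $y\in\mathbb H^{n+1}$.

The point $y=(\xi(p)+\xi(q))/(2\sqrt a)\in\mathbb H^{n+1}$ satisfies $-\langle y,\xi(p)\rangle=-\langle y,\xi(q)\rangle=\sqrt a$. It cannot lie in both horoballs, so $a\ge e^{-2T}$.

(ii) Suppose $\rho(p_j)$ were bounded above along a subsequence. Then $a(p_i,p_j)\to0$ along it. By (i) it would be $g$-Cauchy, and so would converge in $\Omega$, a contradiction. Hence $\rho(p_j)\to\infty$. In the ball model, $X_t(p_j)$ therefore lies on a horosphere based at $p_j$ whose Euclidean diameter tends to $0$. ∎

**Lemma 8.** *Let $m=e^{2t_0}$. Suppose $B\ge-m$ and $ma+b\ge1$ on $\Omega\times\Omega$. Then $(p,t)\mapsto X_t(p)$ is a diffeomorphism $\Omega\times(t_0,\infty)\to\mathcal U_{t_0}$, and $X_t$ is a proper embedding for $t>t_0$.*

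*Proof.* By (2) the map is a local diffeomorphism into $\mathcal U_{t_0}$. Suppose $X_t(p)=X_s(q)$ with $t\ge s>t_0$. If $p\ne q$, then (5) gives
$$1\ge e^{s-t}=-\langle X_t(p),e^s\xi(p)\rangle=e^{2s}a(q,p)+b(q,p)>1,$$
which is absurd. So $p=q$, and then $s=t$.

Let $y\in\mathcal U_{t_0}$. By Lemma 7(ii), the positive function $-\langle y,\xi\rangle$ attains its minimum $e^{-t}<e^{-t_0}$ at some $p\in\Omega$. There $y\perp E_p$, so $y=X_t(p)$. Properness of $X_t$ is Lemma 7(ii). ∎

## 4. Proof of Theorem 4

We use a localized form of Omori's principle.

**Lemma 9.** *Let $F\ge0$ be smooth on a complete manifold of bounded sectional curvature, and suppose $F(z_j)\to0$. Then there are points $z_j'$ with*
$$\operatorname{dist}(z_j,z_j')\to0,\qquad F(z_j')\to0,\qquad |dF(z_j')|\to0,\qquad \nabla^2F(z_j')\ge-o(1).$$

*Proof.* By the Rauch and Hessian comparison theorems, there are $r,C>0$ independent of $j$ with the following properties. The map $\exp_{z_j}$ is a local diffeomorphism on $\{|v|\le r\}$. In the pulled-back metric, $|v|^2$ has gradient of length $2|v|$ and Hessian at most $C$.

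Let $\varepsilon_j=\sqrt{F(z_j)}+1/j$, and let $v_j$ minimize $F(\exp_{z_j}v)+\varepsilon_j|v|^2$ on this ball. The minimum is at most $\varepsilon_j^2$, so $|v_j|^2\le\varepsilon_j$, and $v_j$ is interior for large $j$. The first and second derivative tests show that $z_j'=\exp_{z_j}v_j$ has the required properties. ∎

### Proof of (i) and (ii)

By (5) and Lemma 8 it suffices to prove $a+b\ge1$. Off the diagonal put $Z=(1-b)/a$. Lemma 6 gives $Z\le1$ when $d\le\pi$. When $d>\pi$, we have $Z\le1/a$, which is bounded by Lemma 7. So $\lambda=\sup Z$ is finite. Suppose for a contradiction that $\lambda>1$.

**Step 1: an almost minimizing sequence.** Define $t>0$ by $e^{2t}=\lambda$. Write $X=X_t$, $\nu=\nu_t$ and $\zeta=e^t\xi=X+\nu$. Since $\lambda+B\ge\lambda-1>0$ and $B$ is bounded, $X$ is an immersion with bounded shape operator. Its induced metric $I$ is bi-Lipschitz to $g$. Thus $I\oplus g$ is a complete metric of bounded sectional curvature on $\Omega\times\Omega$. Consider
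$$F(p,q)=-\langle X(p),\zeta(q)\rangle-1=\lambda a+b-1 .$$
It vanishes on the diagonal and equals $a(\lambda-Z)\ge0$ off it.

Choose pairs with $Z\to\lambda$. Eventually they have $d>\pi$ and $a\le1/Z\le1$, so $F\to0$ along them. Lemma 9 gives pairs $(p_j,q_j)$ at which
$$F\to0,\qquad |dF|\to0,\qquad \nabla^2F\ge-o(1),\qquad d(p_j,q_j)\ge1 .$$
By Lemma 7, $a(p_j,q_j)$ is bounded away from $0$.

**Step 2: the two sheets become tangent, with opposite normals.** For each $j$, apply a time-preserving Lorentz transformation to all the vector-valued maps so that $X(p_j)=x$ and $\nu(p_j)=\mathbf n$ are fixed vectors. This does not change $F$ or the structure equations. Put $E=\{x,\mathbf n\}^\perp=E_{p_j}$.

Write $\zeta(q_j)=\sigma_jx+\tau_j\mathbf n+f_j$ with $f_j\in E$. Then $\sigma_j=1+F\to1$ and $|f_j|=|d_pF|_I\to0$. Since $\zeta(q_j)$ is null, $\tau_j^2\to1$. On the other hand,
$$\sigma_j-\tau_j=-\langle\zeta(p_j),\zeta(q_j)\rangle=2\lambda\,a(p_j,q_j)$$
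is bounded away from $0$. Hence $\zeta(q_j)\to x-\mathbf n$.

Next write $x=\sigma_j'X(q_j)+\tau_j'\nu(q_j)+f_j'$ with $f_j'\in E_{q_j}$. Then $|f_j'|=e^{-t}|d_qF|_g\to0$. Moreover
$$\sigma_j'-\tau_j'=1+F\to1,\qquad \sigma_j'^2-\tau_j'^2=1+|f_j'|^2\to1 .$$
So $\sigma_j'=\cosh\operatorname{dist}(x,X(q_j))\to1$. We conclude that
$$X(q_j)\to x,\qquad \nu(q_j)\to-\mathbf n,\qquad E_{q_j}\to E .$$
Pass to a subsequence along which $A_{p_j}\to A$ and $A_{q_j}\to A'$, where $A$ and $A'$ are self-adjoint operators on $E$.

**Step 3: the second variation.** Fix $e\in E$, and choose $e_j\in E_{q_j}$ with $e_j\to e$. Define $v_j\in T_{p_j}\Omega$ and $w_j\in T_{q_j}\Omega$ by $dX(v_j)=e$ and $dX(w_j)=e_j$. These vectors have bounded length. The Hessian of $F$ in the direction $(v_j,w_j)$ is
$$-\langle\nabla_I^2X(v_j,v_j),\zeta(q_j)\rangle-2\langle dX(v_j),d\zeta(w_j)\rangle-\langle x,\nabla_g^2\zeta(w_j,w_j)\rangle .$$

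We have $\nabla^2_IX(v_j,v_j)=|e|^2x-\langle Ae,e\rangle\mathbf n$. So the first term tends to $|e|^2-\langle Ae,e\rangle$.

We have $d\zeta(w_j)=(1+A_{q_j})e_j$. So the second term tends to $-2\langle(1+A')e,e\rangle$.

By Step 2, $\xi(q_j)$ and $\eta(q_j)$ are bounded, and then so is $\nabla^2_g\zeta(w_j,w_j)$, by (1). In the third term we may therefore replace $x$ by $X(q_j)$, with error $o(1)$. Differentiating $\langle X,d\zeta\rangle=0$ gives
$$-\langle X(q_j),\nabla_g^2\zeta(w_j,w_j)\rangle=\langle dX(w_j),d\zeta(w_j)\rangle\to\langle(1+A')e,e\rangle .$$

The three limits sum to $-\langle(A+A')e,e\rangle$, which must be nonnegative. Hence
$$A+A'\le0.\tag{6}$$

**Step 4: the contradiction.** Passing to a further subsequence, let $\beta_i$ and $\beta_i'$ be the limits of the eigenvalues of $B$ at $p_j$ and at $q_j$. They are finite and at least $-1$. By (3), $A>-1$ and $A'>-1$. Then (6) forces $A<1$ and $A'<1$, so all $\beta_i$ and $\beta_i'$ are positive.

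Thus (M) applies at $p_j$ and $q_j$ for large $j$, and it passes to the limit. Since $\lambda>1$,
$$\operatorname{tr}A=\sum_i\frac{\lambda-\beta_i}{\lambda+\beta_i}>\sum_i\frac{1-\beta_i}{1+\beta_i}\ge0 .$$
Likewise $\operatorname{tr}A'>0$. This contradicts (6), and proves (i) and (ii).

### Proof of (iii)

Now put $X=X_0$, $\nu=\nu_0$ and $F=a+b-1\ge0$. By Lemma 7, $X$ is a proper immersion, so we need only prove injectivity. Since $B>-1$, all principal curvatures exceed $-1$.

Suppose $X(p)=X(q)$ with $p\ne q$. Then $F(p,q)=0$, so $(p,q)$ is a minimum of $F$. The equation $d_pF=0$ says $\xi(q)\perp E_p$, and hence $\xi(q)=X(p)\pm\nu(p)$. Since $\xi(q)\neq\xi(p)$, we get $\nu(q)=-\nu(p)$. In particular every fibre of $X$ has at most two points.

The computation in Step 3, applied to the fixed pair $(p,q)$, gives $A_p+A_q\le0$. As in Step 4, $B$ is positive definite at $p$ and $q$, and so also nearby. By (M), $\operatorname{tr}A\ge0$ near both points.

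The map $(q',s)\mapsto X_s(q')$ gives coordinates near $X(q)$. Points with $s>0$ belong to $\mathcal U_0$. By (i), the sheet through $p$ is therefore a graph $s=u(q')\le0$ with $u(q)=0$. Let $Q[u]$ be minus the trace of the shape operator of a graph, cooriented by increasing $s$. This is a quasilinear elliptic operator with positive definite principal part. Because $\nu(p)=-\nu(q)$, we have $Q[u]\ge0\ge Q[0]$. The strong maximum principle gives $u\equiv0$ near $q$. So the two sheets coincide locally.

It follows that the set $D$ of points belonging to two-point fibres is open. It is also closed. Indeed, if $p_j\in D$ and $p_j\to p\in\Omega$, then by properness their partners subconverge to some $q\in\Omega$. This point has $X(q)=X(p)$ and $\nu(q)=-\nu(p)$, so $q\ne p$.

If $D\ne\varnothing$, then $D=\Omega$. By properness and the local coincidence of sheets, $X(\Omega)$ is then a properly embedded hypersurface. Since $\mathbb H^{n+1}$ is simply connected, this hypersurface has a continuous unit normal $\mathbf n$. The continuous function $\langle\nu,\mathbf n\circ X\rangle:\Omega\to\{\pm1\}$ takes both values, contradicting connectedness. So $D=\varnothing$. ∎

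### Proof of Corollary 5

(a) Put $\xi=X+\nu$ and $\eta=X-\nu$. Since $d\xi=(1+A)dX$, the injective Gauss map identifies the hypersurface with a domain in $\mathbb S^n$. The conformal metric $g=\langle d\xi,d\xi\rangle\ge\varepsilon^2I$ is complete, and $X=X_0$. The eigenvalues $\beta_i=(1-\kappa_i)/(1+\kappa_i)$ lie in $(-1,2/\varepsilon)$. The sum in (M) is $\sum\kappa_i\ge0$. Apply Theorem 4(iii).

(b) Rescale so that $\lambda=1$. Then $B\ge-1$ and $\operatorname{tr}B\le n$, so $B$ is bounded. For $\beta>-1$,
$$\frac{1-\beta}{1+\beta}-\frac{1-\beta}2=\frac{(1-\beta)^2}{2(1+\beta)}\ge0.\tag{7}$$
Hence $\operatorname{tr}B\le n$ implies (M). Apply Theorem 4(ii). ∎

## 5. Weingarten surfaces

### The equivalences in Theorem 1

We first show that (a) and (b) are equivalent for *every* $\alpha<0$. By (2) and (4), $\Sigma^\alpha$ is singular exactly where $|\alpha|(2\varphi-1)=1$. So (b) implies (a).

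If (a) holds and (b) fails, connectedness gives $\varphi>\frac12$ everywhere. The Schwarzian of the universal covering $f:\mathbb D\to\Omega$ then has no zeros, and $|1/S_f(z)|<\frac12(1-|z|^2)^2$. This is impossible by the maximum principle. (Compare the remark after [E, Theorem 7.5].)

Now assume (b) and $|\alpha|\le1$. For the complete metric $|\alpha|^{-1}g_\Omega$, the eigenvalues $|\alpha|(1\pm2\varphi)$ exceed $-1$ and have sum at most $2$. So they are bounded, and (M) holds by (7). Theorem 4 gives (c) and the foliation, and Lemma 7 gives the boundary values. Finally, (c) trivially implies (a). The optimality statement is proved in §6. ∎

### Proof of Theorem 3

Let $\Omega$ be a $k$-quasidisc, let $g=g_\Omega$, and let $p\in\Omega$. After Möbius changes of coordinates, $p=\infty$ and $\Omega$ is the image of $\{|z|>1\}$ under a univalent map
$$G(z)=z+c_0+c_1/z+\cdots$$
with a $k$-quasiconformal extension. Since $S_G=-6c_1z^{-4}+\cdots$, we have $\varphi(p)=\frac32|c_1|$. We use the classical inequalities of Kühnau and Lehto [K, L; P, Chapter 9]:
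$$|c_1|\le k,\qquad |G'(z)|\le(1-|z|^{-2})^{-k}.\tag{8}$$
The first gives $2\varphi-1\le3k-1$ throughout $\Omega$.

*Necessity.* The map $G(z)=z+k/z$ extends to the unit disc by $z+k\bar z$. Its image is the exterior of an ellipse, with $2\varphi(\infty)-1=3k-1$. By the equivalence of (a) and (b), $\Sigma^\alpha$ is not an immersion when $|\alpha|(3k-1)\ge1$.

*Sufficiency.* Assume $|\alpha|(3k-1)<1$. If $k>\frac23$, then $|\alpha|<1$ and Theorem 1 applies. Otherwise, increasing $k$ if necessary while keeping this inequality, we may assume $\frac13<k\le\frac23$. Put $m=3k-1\in(0,1]$, so that $B\ge-m$. By Lemma 8 it suffices to prove $ma+b\ge1$. Lemma 6 does this when $d\le\pi/\sqrt m$.

For the remaining pairs, put $s=d(p,q)/2$ and $s_0=\pi/(2\sqrt m)$, so that $s\ge s_0\ge\pi/2$. Normalize $p=\infty$ as above and write $q=G(z)$. Then $|z|=\coth s$. For finite points, $a(p',q)=\frac14\sqrt{\mu(p')\mu(q)}\,|p'-q|^2$. Letting $p'\to\infty$ and using (8), we obtain
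$$\frac1{a(p,q)}=(|z|^2-1)|G'(z)|\le\frac{\cosh^{2k}s}{\sinh^2s}\le\frac{\coth^2s}{\cosh^{2/3}s}\le\frac{\coth^2s_0}{\cosh^{2/3}s_0}.$$
Since $\cosh s_0\ge e^{s_0}/2$ and $s_0e^{-s_0/3}\le3/e$,
$$\frac{s_0\coth s_0}{\cosh^{1/3}s_0}\le\coth(\pi/2)\cdot2^{1/3}\cdot\frac3e<1.1\cdot1.26\cdot1.11<\frac\pi2 .$$
Hence $1/a<\pi^2/(4s_0^2)=m$, and so $ma+b>1$. ∎

## 6. Examples and sharpness

Let $P=\{z=x+iy:|y|<\pi/2\}$, with hyperbolic metric $|dz|/\cos y$. Suppose $w=e^{cz}$ is a covering map from $P$ onto a domain $\Omega_c$. The Schwarzian of $e^{cz}$ is $-c^2/2$, and $e^z$ maps $P$ onto a half-plane. Therefore
$$\varphi(e^{cz})=\tfrac12|1-c^2|\cos^2y.\tag{9}$$

### Annuli

For $c=i\tau$ with $\tau>0$, the domain $\Omega_c$ is a round annulus, and $2\varphi-1$ has maximum $\tau^2$. So $\Sigma^\alpha$ is immersed if and only if $|\alpha|\tau^2<1$.

For $\tau=7$ we get $N=25$, and $\Sigma^{-1/48}$ is singular. This contradicts [E, Corollaries 8.3 and 8.4]. The argument there applies Koebe's estimate to simply connected domains that may contain $\infty$, where it is not valid.

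### Spirals: optimality in Theorem 1

Fix $\alpha<-1$, and put $\lambda=1/|\alpha|<1$. The function
$$Y(y)=y+\frac{\sin2y}{\lambda+\sin^2y}$$
has $Y(0)=0$, $Y(\pi/2)=\pi/2$ and $Y'(\pi/2)=1-2/(\lambda+1)<0$. So we can fix $y_0\in(0,\pi/2)$ and $M$ with $\pi/2<M<Y(y_0)$. For large $L>0$ set
$$c=\frac{\pi i}{L+iM}.$$
The period of $e^{cz}$ is $2(L+iM)$, and $2M>\pi$. So $e^{cz}$ is injective on $\overline P$. Since $\operatorname{Re}c>0$, it tends to $0$ and $\infty$ at the two ends of the strip. Thus $\Omega_c$ is a Jordan domain.

As $L\to\infty$ we have $c\to0$, and $N\to\frac12$ by (9). Hence for large $L$, $N<\frac12+\varepsilon$ and $\Sigma^\alpha$ is an immersion. We show that it is not injective.

In the upper half-space $\{(W,h):W\in\mathbb C,\ h>0\}$, the horospheres of a metric $R^{-2}|dw|^2$ are $|W-w|^2+h^2=2R(w)h$. Their envelope is
$$h=\frac{2R}{1+|\nabla R|^2},\qquad W=w-h\nabla R,\qquad\text{where }\nabla=2\partial_{\bar w}.$$
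Here $R=\lambda^{-1/2}|c||w|\cos y$. Put $v=\bar c\cos y-i\sin y$. Then $\nabla R=\lambda^{-1/2}\frac{w}{|w|}\frac{|c|}{\bar c}\,v$, and so
$$h=\frac{2\sqrt\lambda\,|c||w|\cos y}{\lambda+|v|^2},\qquad W=w\Big(1-\frac{2cv\cos y}{\lambda+|v|^2}\Big).$$
Let $\widehat W=W\sqrt{1+h^2/|W|^2}$. The quotient $\widehat W/w$ depends only on $y$. As $c\to0$,
$$\frac{\widehat W}{w}=1+\frac{ic\sin2y}{\lambda+\sin^2y}+O(|c|^2)$$
uniformly in $y$. Taking logarithms gives
$$\widehat W=\exp\big(c(x+\psi_c(y))\big),$$
where $\psi_c$ is continuous and $\psi_c\to iY$ uniformly.

For large $L$, the intermediate value theorem gives $y_1\in(0,y_0)$ with $\operatorname{Im}\psi_c(y_1)=M$. Put $z_1=L-\operatorname{Re}\psi_c(y_1)+iy_1$. At $z_1$ we have $\widehat W=e^{\pi i}=-1$. That is, $W$ is real and $W^2+h^2=1$. So $\Sigma^\alpha(e^{cz_1})$ lies on the geodesic joining $-1$ to $1$.

This geodesic is fixed pointwise by the isometry extending $w\mapsto1/w$, and that map preserves $\Omega_c$. By equivariance,
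$$\Sigma^\alpha(e^{-cz_1})=\Sigma^\alpha(e^{cz_1}).$$
Since $z_1\ne0$, the two points $e^{\pm cz_1}$ are distinct. This completes the proof of Theorem 1. ∎

By (7), these surfaces have $\kappa_1+\kappa_2\ge1-|\alpha|$. Letting $\alpha\uparrow-1$ shows that for $n=2$ the lower bound $0$ for the mean curvature in Corollary 5(a) cannot be replaced by any negative number.

### Proof of Corollary 2

(a) Normalize $G$ as in §5. The area theorem gives $\varphi(p)=\frac32|c_1|\le\frac32$. Equality holds only if $G=z+c_0+c_1/z$ with $|c_1|=1$, and this map omits exactly a line segment. Theorem 1 now gives the positive statements. For $\alpha<-\frac12$, use the ellipses of §5 with $k$ close to $1$.

(b) Sufficiency is Theorem 1. The spirals show that $|\alpha|\le1$ is necessary. The annulus with $\tau^2=2N_0-1$ shows that $|\alpha|(2N_0-1)<1$ is necessary.

(c) A universal covering $f:\mathbb D\to\Omega$ with $f(0)=p$ is injective on $|z|<\tanh(\ell/4)$. Rescaling the bound in (a) gives the Kra–Maskit estimate $\varphi(p)\le\frac32\coth^2(\ell/4)$ [KrM]. The hypothesis also forces $|\alpha|<\frac12$, so Theorem 1 applies. ∎

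**Remark.** Corollary 5(b) does not require $\Omega$ to be connected. Let $\Gamma$ be a torsion-free nonelementary Kleinian group whose domain of discontinuity is nonempty and has simply connected components. Taking $\lambda=2$ shows that the Epstein surfaces of the Poincaré metric descend to disjoint embedded surfaces in $\mathbb H^3/\Gamma$ for all $t>\frac12\log2$. This is half the time required by the convexity bound.
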